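\documentclass[10pt, reqno]{amsart}
\usepackage{enumitem,fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{A Short Proof of the Basis Theorem for Foot-Sortable Sock Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant and Kravitz asked which lines of colored socks can be grouped by color in one pass through a stack. Molla and Nelson found all the minimal lines for which this is impossible: there are thirty sporadic ones and five infinite families. In this paper, we give a short, self-contained proof of their theorem that this list is complete. We sort by a fixed rule, with no backtracking, and check that each move preserves one explicit invariant.
\end{abstract}

\maketitle

\section{Introduction}

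We study a sorting problem posed by Defant and Kravitz \cite{DK}. A line of colored socks, called a \emph{sock ordering}, lies to the right of a foot. The foot serves as a stack, and the socks must be transferred to its left by the following two operations.
\begin{enumerate}[leftmargin=70pt]
\item[(stack)] Move the first remaining sock on the right to the top of the stack.
\item[(unstack)] Move the top sock of the stack to the end of the line on the left.
\end{enumerate}
A line is \emph{sorted} if the socks of each color form a single block. A sock ordering is \emph{foot-sortable}, or \emph{sortable}, if these operations can turn it into a sorted line, and it is \emph{unsortable} otherwise. We write sock orderings as words whose letters are colors. For example, \(abcacb\) can be sorted to \(aaccbb\), but \(abcacba\) is unsortable.

Deleting socks preserves sortability. The sortable orderings are therefore determined by their \emph{basis}, which is the set of unsortable orderings that are minimal under deletion, taken up to a renaming of the colors. Molla and Nelson \cite{MN} determined the basis. Their main theorem, restated below as Theorem~\ref{thm:main}, says that every unsortable ordering contains a member of an explicit list \(\Gamma\). Our purpose is to give a simpler proof of this theorem.

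\subsection{Prior Work}

Knuth \cite{Knuth} characterized the permutations that one stack can sort, and Defant and Kravitz \cite{DK} adapted his criterion to socks. They also characterized the sortable orderings that consist of two permutations of the same colors, one after the other. Xia \cite{Xia} studied a deterministic variant of the problem. Yu \cite{Yu} gave an algorithm that decides the sortability of \(N\) socks in time \(O(N\log N)\), and he used it to find the basis elements in which no color appears more than twice.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{MN}. It runs a greedy algorithm, which can fail on sortable orderings, and then works backwards from the point of failure. This involves classifying the states in which the algorithm stops, comparing with a sorting of the ordering obtained by deleting a color, and reconstructing part of the history of the stack. The argument rests on nine lemmas.

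The proof here looks at one move at a time. It needs one observation and two lemmas, and it assumes no result from the papers above. It does borrow from them. The list \(\Gamma\) and the language of Section~\ref{sec:prelim} are due to Molla and Nelson, and the configurations that we call traps all occur in their analysis. The plan of deriving a basis from an algorithm that never backtracks is Yu's, and our rule \ref{A4} is similar to his treatment of colors that appear only once. What we add is the rule of sorting the top color when it is not blocked, and the fact that this rule preserves the absence of traps.

\section{Preliminaries and a description of the basis}\label{sec:prelim}

\subsection{Definitions and Notation}

We write \(Y\subseteq X\), and say that \(X\) \emph{contains} \(Y\), if \(Y\) is a subsequence of \(X\). A choice of socks of \(X\) that spells \(Y\) is a \emph{copy} of \(Y\). The words ``precedes'' and ``follows'' do not imply adjacency. We write \(a\in X\) if \(X\) has a sock of color \(a\), and \(X-a\) for what is left when all such socks are deleted. We write \(Y\cong Z\) if \(Y\) and \(Z\) differ by a bijective renaming of the colors. If \(Y\cong Z\subseteq X\), then \(Y\) is a \emph{subpattern} of \(X\). An ordering \emph{avoids} a set of orderings if none of them is a subpattern of it.

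A \emph{sandwich} is an ordering \(yzy\) with \(y\ne z\). A color \(a\) is \emph{blocked} in \(X\) if \(yzya\subseteq X\) for some sandwich \(yzy\) with \(a\notin\{y,z\}\).

A \emph{state} is a pair \((S,R)\), where \(S\) is the stack, read from bottom to top, and \(R\) is the line that remains on the right. It \emph{contains} the state \((S',R')\) if \(S'\subseteq S\) and \(R'\subseteq R\). We use two kinds of \emph{move}.
\begin{itemize}
\item To \emph{push} is to pass from \((S,xR')\) to \((Sx,R')\), where \(x\) is one sock.
\item Let \(a\in SR\) be a color that does not lie beneath any other color on the stack. Write \(R=UV\), where \(U\) is the shortest prefix for which \(a\notin V\). To \emph{sort} \(a\) is to unstack the socks of color \(a\) in \(S\) and then to stack the socks of \(U\) in turn, unstacking those of color \(a\) at once. This leads to \(((SU)-a,V)\).
\end{itemize}
Sorting \(a\) outputs all the socks of color \(a\) and nothing else. Hence \(X\) is sortable if some sequence of moves leads from \((\emptyset,X)\) to \((\emptyset,\emptyset)\). Every move decreases \(|S|+2|R|\) and replaces \(SR\) by a subsequence of \(SR\).

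\subsection{Interlaced sequences}

For distinct colors \(t_0,\dots,t_m\), put
\[
I(t_0,\dots,t_m):=(t_1t_0)(t_2t_1)\cdots(t_mt_{m-1}),
\]
which is empty if \(m=0\). For \(n\ge0\), we call
\[
E_n:=I(t_0,\dots,t_{n+1}),\qquad\text{where } t_0=t \text{ and } t_{n+1}=a,
\]
a \emph{chain from \(t\) to \(a\)}. Thus \(E_0=at\) and \(E_1=t_1tat_1\). The colors of a chain are always named \(t_0,\dots,t_{n+1}\) in this way.

\subsection{The basis of foot-sortable sock orderings}\label{sec:basis}

Let \(\Gamma\) be the set of orderings in the tables below. Different letters in an entry denote different colors, and the labels are those of \cite{MN}.

\begin{theorem}[{Molla and Nelson \cite[Theorem 2]{MN}}]\label{thm:main}
Every unsortable sock ordering has a subpattern in \(\Gamma\).
\end{theorem}

There are thirty sporadic orderings.
\[
\begin{array}{|l|l|l|l|}
\hline
\cT_1=abacaba & \cT_2=abacbab & \cT_3=abcabca & \cT_4=abcacba\\
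\cT_5=abcabac & \cT_6=abcbacb & \cT_7=abcbabc & \cT_8=abcadcab\\
\cT_9=abacdcba & \cT_{10}=abacdcab & & \\
\hline
\cC_{1,1}=datdarat & \cC_{1,2}=atdtarat & \cC_{1,3}=atdatrat & \cC_{1,4}=adtdarat\\
\cC_{1,5}=atdedarat & \cC_{1,6}=atdtrart & \cC_{1,7}=datdrart & \cC_{1,8}=adtdrart\\
\cC_{1,9}=atdedrart & \cC_{1,10}=atdtarbrt & \cC_{1,11}=adtdarbrt & \cC_{1,12}=datdarbrt\\
\cC_{1,13}=atdedarbrt & & & \\
\hline
\cC_{2,1}=abtdatab & \cC_{2,2}=abtdtatb & \cC_{2,3}=adbtdabt & \cC_{2,4}=adbtdatb\\
\cC_{2,5}=abdtdatb & \cC_{2,6}=abtdedabt & \cC_{2,7}=abtdedatb & \\
\hline
\end{array}
\]
For each \(n\ge0\) there are five more, in which \(E_n\) is a chain from \(t\) to \(a\) that does not use \(b\), \(d\), or \(e\).
\[
\begin{array}{|c|c|c|c|c|}
\hline
I_{1,n}=dabtdE_n & I_{2,n}=adbtdbE_n & I_{3,n}=abdtdbE_n & I_{4,n}=abtdtbE_n & I_{5,n}=abtdedbE_n\\
\hline
\end{array}
\]
Separately from the theorem, Molla and Nelson check by inspection that every entry is unsortable and minimal \cite[Section 2.3]{MN}, so that \(\Gamma\) is exactly the basis. Our proof does not use that check.

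\section{Overview of the proof of Theorem~\ref{thm:main}}

\subsection{The top-color algorithm}\label{sec:alg}

In a state \((S,R)\ne(\emptyset,\emptyset)\), let \(c\) be the color of the top sock of \(S\) and let \(x\) be the color of the first sock of \(R\), when these socks exist. The algorithm follows the first rule that applies.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} If \(S\) is empty, push.
\item\label{A2} If \(c\notin R\), sort \(c\).
\item\label{A3} If \(x=c\), push.
\item\label{A4} If \(x\notin S\) and no color other than \(x\) and \(c\) precedes the last \(x\) in \(R\), sort \(x\).
\item\label{A5} If \(c\) is not blocked in \(SR\), sort \(c\).
\item\label{A6} Otherwise, push.
\end{enumerate}
The first four rules dispose of trivial situations, and the last two are the substance of the algorithm. On \(abcdabc\), where the greedy algorithm of \cite{MN} fails, the rules give
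\[
(\emptyset,abcdabc)\to(a,bcdabc)\to(bcd,bc)\to(bc,bc)\to(bb,\emptyset)\to(\emptyset,\emptyset).
\]

\subsection{Proof overview}

A \emph{trap} is a state of one of the following forms, where \(a\), \(b\), \(r\), and \(t\) are any distinct colors.
\begin{enumerate}[leftmargin=70pt]
\item[Type 0:] \((aba,\emptyset)\).
\item[Type 1:] \((at,P)\), where \(P\in\{arat,\ rart,\ ratr,\ arbrt\}\).
\item[Type 2:] \((abt,E_n)\), where \(E_n\) is a chain from \(t\) to \(a\) and \(b\notin E_n\).
\end{enumerate}
Informally, in a trap the color \(a\) has been buried and cannot be uncovered in time. We call \((S,R)\) \emph{safe} if it contains no trap and \(SR\) avoids \(\Gamma\).

We will show that the algorithm takes safe states to safe states. Since a move cannot create a subpattern in \(\Gamma\), we only have to exclude the three types of trap. The argument is always the same: a trap after the move yields a trap or a member of \(\Gamma\) before the move.

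\section{Observations and Lemmas}

We first record what safety says about a buried color that appears again on the right.

\begin{observation}\label{obs:buried}
Let \((S,R)\) be safe with top color \(c\), and let \(y\in S\) with \(y\ne c\). Suppose that a sock of color \(y\) in \(R\) is followed by a sock of color \(c\). Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{oa} \(yz\nsubseteq S\) for every \(z\notin\{y,c\}\), so \(y\) is the color directly beneath \(c\); and
\item\label{ob} this sock does not lie between two socks of \(R\) that have the same color \(r\notin\{y,c\}\).
\end{enumerate}
\end{observation}
\begin{proof}
If \ref{oa} fails, then \((S,R)\) contains the trap \((yzc,yc)\). If \ref{ob} fails, then it contains one of the traps \((yc,ryrc)\) and \((yc,rycr)\).
\end{proof}

The next lemma locates the middle color of a trap of type 2.

\begin{lemma}\label{lem:chain}
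Suppose that \(SR\) avoids \(\Gamma\) and that \((S,R)\) contains no trap of type 1. If \((S,R)\) contains a trap \((abt,E_n)\) with \(n\ge1\), then every sock of color \(b\) in \(R\) precedes every copy of \(E_n\) in \(R\).
\end{lemma}
\begin{proof}
Fix a copy of \(E_n=(t_1t_0)\cdots(t_{n+1}t_n)\), and suppose that a sock of color \(b\) follows its first sock. Let \((t_it_{i-1})\) be the last pair that begins before this \(b\).

If \(i=n+1\), then \(b\) follows the \(a\) in \(t_nat_n\subseteq E_n\). So \((S,R)\) contains \((ab,t_nat_nb)\) or \((ab,t_nabt_n)\), and both are traps of type 1.

If \(i\le n\) and \(b\) follows the whole pair, then
\[
SR\supseteq ab\,t_{i-1}t_it_{i-1}\,b\,I(t_i,\dots,t_{n+1})\cong I_{3,n-i}.
\]

Finally, if \(i\le n\) and \(b\) lies inside the pair, then \(t_ibt_{i-1}t_i\subseteq R\). For \(i=1\) this gives the trap \((bt,t_1btt_1)\) of type 1. For \(i\ge2\) it gives \(SR\supseteq b\,t_{i-1}t_{i-2}\,t_ibt_{i-1}t_i\cong I_{1,0}\).
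\end{proof}

Our second lemma is a finite check, and it accounts for twenty-two of the thirty sporadic orderings. Its proof uses only the definitions and is given in Section~\ref{sec:finite}.

\begin{lemma}\label{lem:finite}
Let \((at,P)\) be a trap of type 1 and let \(P\subseteq R\). If \(a\) is blocked in \(tR\), then \(atR\) has a subpattern in \(\Gamma\).
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

Let \(X\) avoid \(\Gamma\). We must show that \(X\) is sortable. The state \((\emptyset,X)\) is safe and every move decreases \(|S|+2|R|\). So it suffices to prove that, from a safe state \((S,R)\ne(\emptyset,\emptyset)\), the algorithm moves to a state that contains no trap.

After \ref{A1} the stack has only one sock. Each of \ref{A2}, \ref{A3}, and \ref{A4} replaces \(R\) by a suffix and either removes or lengthens the top block of the stack, or leaves the stack unchanged. This creates no trap, because no trap has two adjacent socks of the same color in its stack. We may therefore assume that none of these four rules applies. Then \(c\in R\) and \(R=xR'\) with \(x\ne c\), and
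\begin{equation}\label{eq:x}
x\in S\qquad\text{or}\qquad xrx\subseteq R\ \text{ for some } r\notin\{c,x\}.
\end{equation}

\medskip
\noindent\textbf{Case 1: \(c\) is not blocked in \(SR\).}
Write \(R=UcV\) with \(c\notin V\), so that \(U\) begins with \(x\). The new state is \((S^*,V)\), where \(S^*=(SU)-c\). Suppose that it contains a trap. The trap does not use the color \(c\). The top sock of its stack comes from \(U\), since otherwise \((S,R)\) would contain the trap. In \(SR\), that sock therefore lies between the top sock of \(S\) and the last \(c\).

\smallskip
\noindent\emph{Type 0.} A sandwich in \(S^*\) would block \(c\) in \(SR\), so there is none.

\smallskip
\noindent\emph{Type 1.} If the trap is \((at,P)\), then \(SR\) contains \(catcP\) or \(actcP\). For \(P=arat\), \(rart\), \(arbrt\), respectively, the former is equivalent to \(\cC_{1,1}\), \(\cC_{1,7}\), \(\cC_{1,12}\) and the latter to \(\cC_{1,4}\), \(\cC_{1,8}\), \(\cC_{1,11}\). For \(P=ratr\), both contain \(atcratr\cong I_{1,0}\). So the new state contains no trap of type 1.

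\smallskip
\noindent\emph{Type 2.} Let the trap be \((abt,E_n)\). If its bottom sock \(a\) comes from \(U\), then \(SR\supseteq cabtcE_n\cong I_{1,n}\). If \(ab\subseteq S\), then \((S,R)\) contains \((abc,tcE_n)\), which is a trap because \(tcE_n\) is a chain from \(c\) to \(a\). Hence every trap of type 2 in the new state satisfies
\begin{equation}\label{eq:split}
a\in S,\qquad ab\nsubseteq S,\qquad bt\subseteq U.
\end{equation}

We claim that \(x\notin E_n\). If \(x=t_i\), then \(x\ne b\), so \(t_ibt\subseteq U\). For \(i=0\) this is a sandwich in \(S^*\), and for \(i\ge1\) it gives \(SR\supseteq c\,t_ibt\,c\,I(t_0,\dots,t_i)\cong I_{1,i-1}\). This proves the claim.

It follows that \((axt,E_n)\) is also a trap in the new state. We have \(ax\nsubseteq S\) by \eqref{eq:split}, and \(xa\nsubseteq S\) because \(xax\nsubseteq S^*\). Thus \(x\notin S\). By \eqref{eq:x} there is a sandwich \(xrx\subseteq R\) with \(r\ne c\). It does not block \(c\), so \(x\in V\).

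Now \(SR\supseteq acxtcV\), and \(V\) contains both \(x\) and \(E_n\). If \(xE_n\subseteq V\), then \(SR\supseteq acxtcxE_n\cong I_{2,n}\). Otherwise, Lemma~\ref{lem:chain} applied to \((S^*,V)\) shows that \(n=0\). Then \(SR\) contains \(acxtc\,axt\cong\cC_{2,3}\) or \(acxtc\,atx\cong\cC_{2,4}\). Each outcome is a contradiction.

\medskip
\noindent\textbf{Case 2: \(c\) is blocked in \(SR\).}
We first show that \(c\) is blocked in \(R\). Take a copy of \(yzyc\) in \(SR\), with \(y\), \(z\), and \(c\) distinct. We may assume that its first \(y\) is in \(S\). Its second \(y\) is in \(R\), as \(S\) contains no sandwich, so its \(z\) is in \(R\) by Observation~\ref{obs:buried}\ref{oa}. If \(x=y\), then \(yzyc\subseteq R\), as required. Suppose that \(x\ne y\). Since \(xc\subseteq R\) and only one color is directly beneath \(c\), Observation~\ref{obs:buried}\ref{oa} gives \(x\notin S\). So \eqref{eq:x} provides a sandwich \(xrx\subseteq R\) with \(r\ne c\). By Observation~\ref{obs:buried}\ref{ob}, no \(x\) follows the second \(y\), so this sandwich blocks \(c\) in \(R\).

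Fix, then, a copy of \(yzyc\) in \(R\), with \(y\), \(z\), and \(c\) distinct. The new state is \((Sx,R')\). Suppose that it contains a trap. The top sock of the trap's stack must be the sock that was just pushed.

\smallskip
\noindent\emph{Type 0.} Here \(x\in S\), so \(xc\subseteq S\). According as \(x=y\), \(x=z\), or neither, \(R\) contains \(xzxc\), \(yxyc\), or \(xyzyc\). In each case \((S,R)\) contains a trap of type 1, a contradiction.

\smallskip
\noindent\emph{Type 1.} Let the trap be \((ax,P)\). We claim that \(a\) is blocked in \(R=xR'\). This is known if \(a=c\), so let \(a\ne c\). Since \(ax\subseteq P\), the first \(a\) in \(R\) lies between two socks of color \(x\). By Observation~\ref{obs:buried}\ref{ob}, no \(c\) follows it. So our copy of \(yzy\) precedes every \(a\) in \(R\), and the claim holds. By Lemma~\ref{lem:finite}, \(axR'\subseteq SR\) has a subpattern in \(\Gamma\). So the new state contains no trap of type 1.

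\smallskip
\noindent\emph{Type 2.} Let the trap be \((abx,E_n)\), so that \(t_0=x\). We have \(c\ne x\), and \(c\ne a\) because \(S\) contains no sandwich. If \(c=t_i\) with \(1\le i\le n\), then \((S,R)\) contains the trap \((abc,I(t_i,\dots,t_{n+1}))\). Hence \(c\notin E_n\), and \((acx,E_n)\) is also a trap in the new state.

Among all chains from \(x\) to \(a\) in \(R'\) that do not use \(c\), we now choose \(E_n\), and a copy of it, so that the copy begins as early as possible. No sock of \(R'\) before this copy has a color \(t_i\) with \(1\le i\le n+1\), since such a sock would begin an earlier chain \(t_it_0\,I(t_i,\dots,t_{n+1})\). On the other hand, every \(c\) in \(R'\) precedes the copy. For \(n\ge1\) this is Lemma~\ref{lem:chain} applied to the new state. For \(n=0\) it follows from Observation~\ref{obs:buried}\ref{ob}, as the \(a\) in \(E_0=ax\) lies between two socks of color \(x\) in \(R\).

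Since \(yzyc\subseteq xR'\), the ordering \(R'\) contains \(dxc\) (if \(x\in\{y,z\}\)) or \(dedc\) (if not), for distinct colors \(d,e\notin\{c,x\}\). By the previous paragraph, these socks precede the copy of \(E_n\), and \(d,e\notin E_n\). Therefore \(SR\) contains
\[
acx\,dxc\,E_n\cong I_{4,n}\qquad\text{or}\qquad acx\,dedc\,E_n\cong I_{5,n}.
\]
This contradiction completes the proof. \qed

\section{Proof of Lemma~\ref{lem:finite}}\label{sec:finite}

Suppose that \(atR\) avoids \(\Gamma\). Call a color \emph{extra} if it is neither \(a\) nor \(t\). Write \(R=UaV\) with \(a\notin V\). Since \(a\) is blocked in \(tR\), the ordering \(tU\) contains a sandwich that does not use \(a\). According as this sandwich uses \(t\) or not, \(U\) contains
\[
Q=dt\qquad\text{or}\qquad Q=ded,
\]
where \(d\) and \(e\) are distinct extra colors. Fix a copy of \(Q\) in \(U\).

\medskip
\noindent\textbf{Step 1: If \((at,P')\) is any trap of type 1, then no \(a\) follows the \(t\) in a copy of \(P'\) in \(R\).}
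Otherwise \(atR\) contains one of
\[
at\,arata\cong\cT_1,\quad at\,rarta\cong\cT_4,\quad at\,ratra\cong\cT_3,\quad at\,ratar\cong\cT_5,\quad at\,arbrta\cong\cT_9.
\]
In particular, taking \(P'=P\) shows that \(t\in V\).

\medskip
\noindent\textbf{Step 2: If a sock of color \(a\) follows \(Q\), then no extra color appears on both sides of it in \(R\).}
Suppose that \(r\) does. Since \(t\in V\), the part of \(R\) after this \(a\) contains \(rt\) or \(tr\). The part before it contains \(Q\) and \(r\). If \(Q=dt\), it therefore contains \(rt\), or else \(dtr\) with \(r\ne d\). If \(Q=ded\), it contains a sandwich made of \(r\) and another extra color, or else \(rded\) or \(dedr\) with \(r\notin\{d,e\}\). After renaming, the part before the \(a\) thus contains one of the six orderings \(Y\) below, and each gives a contradiction.
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
Y & rt & rded & dtr & dedr & rdr & drd\\
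\hline
at\,Y\,art & \cT_6 & \cC_{2,7} & \cC_{1,6} & \cC_{1,9} & \cC_{2,2} & \cC_{2,5}\\
\hline
at\,Y\,atr & \cT_7 & \cC_{2,6} & \multicolumn{4}{c|}{\text{contains } atdratr\cong I_{1,0}}\\
\hline
\end{array}
\]

\medskip
\noindent\textbf{Step 3: \(U\) contains an \(a\) followed by an extra color.}
Suppose not. Then every sock of extra color that follows an \(a\) in \(R\) lies in \(V\), so \(P\ne arat\). If \(P\) is \(rart\) or \(ratr\), then \(r\) appears in both \(U\) and \(V\), contrary to Step 2. Hence \(P=arbrt\) and \(rbrt\subseteq V\). By Step 2, neither \(r\) nor \(b\) appears in \(Q\). So \(atR\) contains \(at\,Q\,arbrt\), which is equivalent to \(\cC_{1,10}\) or \(\cC_{1,13}\).

\medskip
\noindent\textbf{Step 4: The final contradiction.}
Fix a copy of \(ar\) in \(U\) with \(r\) extra, and compare the position of its \(a\) with \(Q\).
\begin{itemize}
\item If the \(a\) follows \(Q\), then \(r\notin Q\) by Step 2, and \(U\) contains \(dtar\) or \(dedar\).
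\item If the \(a\) precedes the last sock of \(Q=ded\), then \(U\) contains \(aded\), \(daed\), or \(dead\).
\item Suppose that the \(a\) precedes the last sock of \(Q=dt\). If an extra color lies between these two socks, then \(U\) contains \(adt\) after renaming. If not, then \(U\) contains \(datr\), and \(r\ne d\) by Step 1.
\end{itemize}
So \(U\) contains one of the seven orderings \(Y\) below. Since \(t\in V\), we have \(at\,Y\,at\subseteq atR\).
\[
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
Y & dtar & dedar & aded & daed & dead & adt & datr\\
\hline
at\,Y\,at & \cC_{1,2} & \cC_{1,5} & \cT_{10} & \cT_8 & \cC_{2,1} & \cT_2 & \cC_{1,3}\\
\hline
\end{array}
\]
In every case \(atR\) has a subpattern in \(\Gamma\). \qed

\section{Further Directions}

Because the members of \(\Gamma\) are unsortable, the proof also shows that the rules of Section~\ref{sec:alg} sort every sortable ordering. Molla and Nelson \cite{MN} ask for the basis when the foot is replaced by a deque or by two stacks in series. One could approach these problems by first looking for the analogues of the traps, which for one stack are much easier to list than the basis itself. We do not know whether either machine has a comparably simple sorting rule.

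\end{document}
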